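# VANISHING OF THE LOCAL ENTROPY PRODUCTION IN INFINITE SYSTEMS OF ROTATORS.

Claude

*Autonomous unpublished manuscript*

*Abstract. Ruelle associated two rates of entropy production $e(X)\le\check e(X)$ with a finite part $X$ of an infinite Hamiltonian system of rotators. Assuming that local energies stay bounded, he bounded them by the thermodynamic rate, and asked whether they are nontrivial. We prove that $e(X)$, the mean rate of phase space contraction in $X$, is identically zero for a class of nondegenerate couplings. This class contains the cosine chain with a weak link, and lattices of every dimension. We also remove the energy assumption from Ruelle's bounds, add a bound on $\check e(X)$ independent of forces and temperatures, and show that the assumption is false when a rotator is driven by a constant force.*

## 0 Introduction.

Consider an infinite collection $L$ of coupled rotators with time evolution $(f^t)$, started in a Gibbs state $\ell$ which is not invariant. The basic examples are a thermostat on which a constant force acts locally (Case I), and two thermostats at different temperatures put in contact (Case II). For finite $X\subset L$, let $S^t(X)$ be the Gibbs entropy of $X$ in the state $f^t\ell$, and $\check S^t(X)$ its entropy conditioned on $L\setminus X$. Ruelle [11] studied the rates
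$$e(X)=-\lim{S^T(X)\over T}\quad,\qquad \check e(X)=-\lim{\check S^T(X)\over T}$$
where $T\to\infty$ along a suitable sequence. The first is the mean rate of volume contraction in the phase space of $X$, and formalizes a proposal of Evans and coworkers [12]. The main result of [11] is
$$0\le e(X)\le\check e(X)\le e_\Theta$$
where $e_\Theta$ is the thermodynamic rate of entropy production. It is proved assuming that the mean energy of each finite set is bounded in time ([11], Assumption 5.4). Ruelle left open whether the rates really depend on $X$, or are identically $0$ or $e_\Theta$.

We answer this question for $e$ when the couplings are nondegenerate (Assumptions 1.3 and 1.4). Theorem 4.4 shows that
$$e(X)=0\qquad\hbox{for every finite }X$$
in each of the following situations:

(a) for chains, with any of the initial states considered in [11];

(b) in any dimension, in Cases I and II, if $e_\Theta<\infty$, and in particular under Ruelle's assumption;

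(c) in any dimension, in Cases I and II, for uniformly nondegenerate couplings of the form $w^-(q_x-q_y)+w^+(q_x+q_y)$.

Nothing is assumed about energies or fluxes in (a) and (c). In (c) we obtain $|S^t(X)|=O(t^{8/9}\log t)$. For these systems, therefore, the contraction of a finite subsystem does not measure entropy production.

Two further results need no nondegeneracy. For all the models of [11] we prove, without the energy assumption, that
$$0\le e(X)\le\check e(X)\le\min(e_\Theta,\,2\lambda|X|)$$
where $\lambda$ depends only on the potentials (Theorem 3.2). We also prove that the energy assumption is false in Case I, in every dimension, when a single rotator is driven, and for many other constant forces (Theorem 6.1). Its failure was anticipated in [11] only in dimension $\le2$.

The idea behind Theorem 4.4 is the following. If $e(X)>0$, the coordinates of $X$ at time $t$ are concentrated on a set of exponentially small volume. The state changes little over very short times, so the same concentration occurs at $N$ nearby instants. These $N$ observations determine the coordinates of $N|X|$ rotators, by a perturbation of Hermite interpolation. The system must then have lost $N$ times as much entropy as $X$. For large $N$ this is more than thermodynamics allows.

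Let us describe the earlier work. Van Beijeren and Dorfman [1] argued on physical grounds that steady contraction is an artifact of Gaussian thermostats. Absolutely continuous steady states, or projections of steady states, were obtained for finite oscillator systems with Markovian reservoirs [7], [4] and for coupled cat maps [3]. Ruelle pointed out that such behavior is incompatible with $e(X)>0$. Our two assumptions are analogues of the controllability and nondegeneracy conditions of [4], but we have no noise and no information on the steady state. The comparison of thermostats in [8] and the conservation of specific entropy in [10] concern finite times. Section 28 of [6] discusses a related program of Ruelle and notes how little is known for classical systems. Proposition 3.1 below adapts the variational argument of [11]. Slowly varying reference temperatures are familiar from [13], and the averaging of fast rotations from [9], [5].

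We do not decide whether $\check e(X)$ can be positive. For cosine couplings without a weak link we obtain only a conditional result (Remark 5.4).

## 1 The model and its entropies.

We use the setting of [11]. The set $L$ is the vertex set of an infinite connected graph $\Gamma$, with distance $d$. The number of points in the ball $B_x^k=\{y:d(x,y)\le k\}$ is bounded by a polynomial in $k$, independent of $x$. The rotator $x$ has coordinates $(p_x,q_x)\in{\bf R}\times{\bf T}$, where ${\bf T}={\bf R}/2\pi{\bf Z}$. We write $[X]=({\bf R}\times{\bf T})^X$, and $\pi_X$ for the projection $[L]\to[X]$. The equations of motion are
$$\dot q_x=p_x\quad,\qquad\dot p_x=F_x-\partial_xU\quad,\qquad U=\sum_xV_x(q_x)+\sum_{\{x,y\}\in\Gamma}W_{xy}(q_x,q_y)\tag{1}$$
where $\partial_x=\partial/\partial q_x$ and $F$ is a constant force with finite support. The potentials, and their derivatives of each order, are bounded uniformly in $x,y$. We choose $K,\lambda>0$ such that for all $x$
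$$|F_x-\partial_xU|\le K\quad,\qquad\sum_y\sup|\partial_x\partial_yU|\le\lambda^2$$
The equations (1) define a flow $(f^t)$ on $[L]$ ([11], Proposition 2.2).

The initial state $\ell$ is a *$\Gamma$-state*. This means that, for finite $\Lambda$, its conditional density on $[\Lambda]$ given the other rotators is $\tilde Z^{-1}e^{-\tilde H}$, with
$$\tilde H=\sum_{x\in\Lambda}\Big({\tilde\beta_xp_x^2\over2}+\tilde V_x(q_x)\Big)+\sum_{\{x,y\}\cap\Lambda\ne\emptyset}\tilde W_{xy}(q_x,q_y)$$
The last sum is over bonds of $\Gamma$. The positive numbers $\tilde\beta_x^{\pm1}$, the smooth functions $\tilde V_x,\tilde W_{xy}$, and their first derivatives are uniformly bounded. Under $\ell$ the momenta are independent Gaussians, independent of the angles.

**1.1 Definition** (thermal states).

*We call $\ell$ thermal if $L$ is the disjoint union of a finite set $X_0\supset{\rm supp}\,F$ and finitely many thermostats $L_i$, no bond joins two different thermostats, and for $x,y\in L_i$*
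$$\tilde\beta_x=\beta_i\quad,\qquad\tilde V_x=\beta_iV_x\quad,\qquad\tilde W_{xy}=\beta_iW_{xy}$$

Case I has one thermostat. Case II has two, and $F=0$. The entropy given to the thermostats up to time $t$, in the thermodynamic sense, is
$$Q(t)=\int_0^t(f^s\ell)(\Phi)\,ds\quad,\qquad\Phi=-\sum_i\beta_i\sum_{x\in X_0,\,y\in L_i}p_y\,\partial_yW_{xy}$$
We put $e_\Theta=\lim Q(T)/T$, allowing the value $+\infty$. Under the energy assumption of [11], $e_\Theta$ is finite and is the rate used there.

**1.2 Notation** (entropies).

Let $\nu$ be a probability measure on $[L]$, and $X$ finite. We write $S(\nu,X)$ for the entropy $-\int\varphi\log\varphi$ of the density $\varphi$ of $\pi_X\nu$. We write $\check S(\nu,X)$ for the mean entropy of the conditional density of $\xi\in[X]$ given $\eta\in[L\setminus X]$. For $\nu=f^t\ell$ these are the quantities $S^t(X)$, $\check S^t(X)$ of [11], Section 5. Concavity of the logarithm gives $\check S\le S$ and, for any $\nu$-integrable $\Theta$,
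$$\check S(\nu,X)\le-\nu(\Theta)+\sup_\eta\log\int_{[X]}e^{\Theta(\xi,\eta)}\,d\xi\tag{2}$$
Similarly $S(\nu,X)\le-\nu(\log r)$ for any probability density $r$ on $[X]$.

The next two assumptions are used only in Sections 4 and 5.

**1.3 Assumption** (layers).

*There are a function $h:L\to{\bf Z}$ and an injective map $x\mapsto x^+$ of $L$ into itself such that $x^+$ is a neighbor of $x$, $h(x^+)=h(x)+1$, and $h(y)\le h(x)$ for the other neighbors $y$ of $x$.*

This holds for ${\bf Z}^k$ with $h(x)=x_1$. It also holds for two half-spaces joined by bonds between their boundary layers, $h$ being the distance to the boundary layer in each half-space.

Put $c_x=\partial_x\partial_{x^+}W_{xx^+}$, and let $c_x^{(j)}$ be the function on $[L]$ giving its $j$-th time derivative. It depends only on the rotators in $B_x^{j+1}$, and is a polynomial of degree $\le j$ in the momenta, with bounded coefficients. The function $c_x$ has mean zero on the torus, so it must vanish somewhere. We ask that orbits do not stay on its zero set.

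**1.4 Assumption** (nondegeneracy).

*For each $x$ there is an integer $n\ge1$ such that, for all $P\ge1$,*
$$\max_{0\le j\le n}|c_x^{(j)}|\ge(2P)^{-n}\qquad\hbox{if }|p_y|\le P\hbox{ for }y\in B_x^{n+1}$$
*We say that the assumption holds uniformly if $n$ can be chosen independent of $x$.*

## 2 Finite volume estimates.

For finite $\Lambda$, let $f_\Lambda^t$ be the flow on $[L]$ in which the rotators of $\Lambda$ obey (1), and all other coordinates are held fixed. For each exterior configuration it preserves the Lebesgue measure of $[\Lambda]$. We put $f_L^t=f^t$. Fix a point $o\in L$ and define
$$R=\lceil5\lambda t\rceil\quad,\qquad\Lambda_t=B_o^R\quad,\qquad\delta=2\pi/\lceil e^{\lambda t}\rceil$$
In Sections 2 to 4, $X$ is a fixed finite set and $t$ is large. The letter $C$ denotes constants which may depend on the model, on $\ell$ and on $X$. They do not depend on $t$, $\Lambda$, or the quantities $Y,N,\kappa$ introduced later.

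For all our flows, $|p_x(t)-p_x(0)|\le Kt$. Using the density
$$r_X=\prod_{x\in X}{e^{-|p_x|/t}\over4\pi t}$$
we obtain
$$\check S^t(X)\le S^t(X)\le C\log t\tag{3}$$

**2.1 Lemma** (propagation).

*As $\Lambda\to L$, each coordinate of $f_\Lambda^s\omega$ tends to that of $f^s\omega$, uniformly in $\omega$ and for bounded $s$. If $\Lambda_t\subset\Lambda\subset L$ and $0\le s\le t$, the coordinates in $X$ of $f_\Lambda^s\omega$ and $f_{\Lambda_t}^s\omega$ differ by less than $\delta$.*

We argue as in [11], Lemma 2.1. Compare two flows whose volumes contain $B_x^k$. Angles always differ by at most $\pi$. Integrating (1) twice and using induction on $k$, we see that the two values of $q_x(s)$, and of $p_x(s)$, differ respectively by at most
$$\pi{(\lambda s)^{2k+2}\over(2k+2)!}\quad,\qquad\pi\lambda{(\lambda s)^{2k+1}\over(2k+1)!}$$
For the second assertion we may take $k\ge4\lambda t$, and these bounds are then $\le Ce^{-8\lambda t}$. ∎

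**2.2 Lemma** (regularity in space and time).

*Let $\Lambda$ be finite, $\nu=f_\Lambda^t\ell$, and let $\varphi$ be the conditional density of $\nu$ on $[\Lambda]$ given the exterior. Then*

*(a) $\int|\partial_z\varphi|\le Ce^{\lambda t}$ for each coordinate $z$ of $[\Lambda]$;*

*(b) $\|f_\Lambda^s\nu-\nu\|\le C|\Lambda|\,|s|$ in total variation.*

We have $\varphi=\varphi_0\circ f_\Lambda^{-t}$, where $\varphi_0=\tilde Z^{-1}e^{-\tilde H}$ satisfies $\int|\partial_{z'}\varphi_0|\le C$ for each coordinate $z'$. The matrix $A_{xy}=\sup|\partial_x\partial_yU|$ is symmetric, with row sums $\le\lambda^2$. The linearized equations are dominated componentwise by $\ddot u=Au$, so that
$$\sum_{z'}\sup_\omega|\partial_z(f_\Lambda^{-t}\omega)_{z'}|\le Ce^{\lambda t}$$
The chain rule and conservation of volume give (a). For (b), note that
$$\|f_\Lambda^s\nu-\nu\|=\|f_\Lambda^s\ell-\ell\|\le|s|\,\ell(|d\tilde H/ds|)$$
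and that $|d\tilde H/ds|\le C\sum_{x\in\Lambda}|p_x|$. ∎

Divide $[X]$ into cubic cells of side $\delta$. Let $S_\delta(\nu,X)$ be the entropy of the density obtained by averaging $\pi_X\nu$ over each cell. It equals $2|X|\log\delta$ plus the Shannon entropy of the cell containing $\xi$.

**2.3 Lemma** (coarse graining).

*If $X\subset\Lambda$, $\Lambda$ is finite, and $\nu=f_\Lambda^t\ell$, then*
$$S_\delta(\nu,X)\le S(\nu,X)+C\quad,\qquad\check S(\nu,X)\ge-2\lambda|X|t-C$$

Let $\varphi$ be a probability density in several variables, and $\bar\varphi$ its average in one variable $z$ over intervals $I$ of length $\delta$. On $I$ we have $\varphi\le\bar\varphi+\int_I|\partial_z\varphi|\,dz$. The averaging therefore increases the entropy by
$$\int\varphi\log{\varphi\over\bar\varphi}\le\log\int{\varphi^2\over\bar\varphi}\le\log\Big(1+\delta\int|\partial_z\varphi|\Big)$$
The right-hand side is $\le C$ under the bound of Lemma 2.2(a). Averaging in $z$ preserves that bound for the other coordinates, and so does passing to a marginal.

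Average successively over the $2|X|$ coordinates of $[X]$. Applied to $\pi_X\nu$, this gives the first inequality. Applied to $\nu$, it leaves the marginal on $L\setminus X$ unchanged and makes the conditional density on $[X]$ at most $\delta^{-2|X|}$. Hence $\check S(\nu,X)+C\ge2|X|\log\delta$. ∎

**2.4 Lemma** (passage to infinite volume).
$$\check S^t(X)\ge\limsup_{\Lambda\to L}\check S(f_\Lambda^t\ell,X)\quad,\qquad S^t(X)\ge S_\delta(f_{\Lambda_t}^t\ell,X)-C$$

The quantity $-\check S(\nu,X)-\nu(\log r_X)$ is the relative entropy of $\nu$ with respect to $r_X\,d\xi\otimes\pi_{L\setminus X}\nu$. Relative entropy is jointly lower semicontinuous for weak convergence. By Lemma 2.1, $f_\Lambda^t\ell\to f^t\ell$ weakly, and the expectations of $\log r_X$ converge. This proves the first inequality, and the same argument applies to $S$.

For $\Lambda\supset\Lambda_t$, the cell reached at time $t$ under $f_\Lambda$ leaves at most $3^{2|X|}$ possibilities for the cell reached under $f_{\Lambda_t}$. Using Lemma 2.3 we get
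$$S_\delta(f_{\Lambda_t}^t\ell,X)\le S_\delta(f_\Lambda^t\ell,X)+C\le S(f_\Lambda^t\ell,X)+C$$
and we let $\Lambda\to L$. ∎

## 3 Lower bounds on the conditional entropy.

We compare $f_\Lambda^s\ell$, for $0\le s\le t$, with a reference measure $\mu$. This measure has the same marginal as $\ell$ outside $\Lambda$, and conditional density $Z^{-1}e^{-G}$ on $[\Lambda]$. Let $D(s)$ be the relative entropy of $f_\Lambda^s\ell$ with respect to $\mu$. By conservation of volume,
$$D(s)=D(0)+(f_\Lambda^s\ell)(G)-\ell(G)\quad,\qquad D(0)=\ell(G-\tilde H)+\ell\big(\log(Z/\tilde Z)\big)\tag{4}$$

We shall make three choices of $G$. Each is a sum of uniformly bounded site and bond terms, and of nonnegative functions of single momenta $p_x$ which are uniformly bounded for $|p_x|\le1$. For $Y\subset\Lambda$, the conditional density of $\mu$ on $[Y]$ given all other rotators is therefore $\le C^{|Y|}$. Since $D(t)$ is at least the mean relative entropy of the conditional measures on $[Y]$, we have
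$$\check S(f_\Lambda^t\ell,Y)\ge-D(t)-C|Y|\qquad\hbox{for all }Y\subset\Lambda\tag{5}$$

**3.1 Proposition** (thermal states).

*If $\ell$ is thermal and $\Lambda\supset\Lambda_t$ is finite, (5) holds with $D(t)\le Q(t)+C\log t$.*

Let $H_i$ be the energy of $L_i\cap\Lambda$, including the bonds to $L_i\setminus\Lambda$ but not those to $X_0$. Take
$$G=\sum_i\beta_iH_i+{1\over t}\sum_{x\in X_0}|p_x|$$
The functions $G$ and $\tilde H$ differ only in the terms involving $X_0$, so $D(0)\le C\log t$. Along the flow, $\dot G=\Phi+O(1/t)$. Finally, by Lemma 2.1, $\int_0^t(f_\Lambda^s\ell)(\Phi)\,ds$ differs from $Q(t)$ by at most $Ct^2\delta$. ∎

**3.2 Theorem** (bounds without an energy assumption).

*For every $\Gamma$-state and finite $X$,*
$$-2\lambda|X|t-C\le\check S^t(X)\le S^t(X)\le C\log t$$
*If $\ell$ is thermal, we also have $\check S^t(X)\ge-Q(t)-C\log t$. Every sequence $T\to\infty$ thus has a subsequence along which all the rates exist, and*
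$$0\le e(X)\le\check e(X)\le2\lambda|X|\quad,\qquad\check e(X)\le e_\Theta\quad\hbox{if $\ell$ is thermal}$$

This follows from (3), Lemmas 2.3 and 2.4, Proposition 3.1, and a diagonal extraction. ∎

We call $\Gamma$ a *chain* if $|B_o^k|\le C(k+1)$ for all $k$. Ladders and strips are included.

**3.3 Proposition** (chains).

*If $\Gamma$ is a chain, $\ell$ is any $\Gamma$-state, and $\Lambda=\Lambda_t$, (5) holds with $D(t)\le Ct$.*

Take $G=\sum_{x\in\Lambda}a_x^2E_x$, where
$$a_x={1+d(o,x)\over R}\quad,\qquad E_x={p_x^2\over2}+V_x+{1\over2}\sum_{y\in\Lambda}W_{xy}+\sum_{y\notin\Lambda}W_{xy}$$
We have
$$\dot E_x=F_xp_x+{1\over2}\sum_{y\in\Lambda}(p_y\partial_yW_{xy}-p_x\partial_xW_{xy})$$
and the last summand is antisymmetric in $x,y$. For neighbors, $|a_x^2-a_y^2|\le3\min(a_x,a_y)/R$. Also $a_x|F_x|\le C/R$, because $F$ has finite support. Since $|\Lambda|\le CR$, we find
$$|\dot G|\le{C\over R}\sum_{x\in\Lambda}a_x|p_x|\le{C\over R}(G+CR)$$
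As $\ell(G)\le CR$, Gronwall's inequality gives $(f_\Lambda^t\ell)(G)\le CR$. Furthermore $\tilde H\ge-CR$, $\log\tilde Z\ge-CR$, and
$$\log Z\le CR+\sum_{x\in\Lambda}\log{1\over a_x}\le CR+\sum_{k<R}{|B_o^k|\over k+1}\le CR$$
The result now follows from (4). ∎

**3.4 Proposition** (sum and difference couplings).

*Let $\ell$ be thermal, and suppose that inside the thermostats*
$$W_{xy}=w_{xy}^-(q_x-q_y)+w_{xy}^+(q_x+q_y)\tag{6}$$
*with uniformly bounded smooth $w_{xy}^\pm$. For $\Lambda=\Lambda_t$, (5) holds with $D(t)\le Ct^{4/3}$.*

The proof is given in Appendix A.1.

## 4 Vanishing of $e(X)$.

In this section Assumption 1.3 is in force, and
$$\Lambda=\Lambda_t\quad,\qquad\nu=f_\Lambda^t\ell\quad,\qquad\Omega=\{\omega:|p_y|\le t^2\hbox{ for all }y\in\Lambda\}$$
Note that $|\Lambda|\le t^C$. The initial momenta are Gaussian and change by at most $Kt$, so $\nu(\Omega^c)\le e^{-t}$.

**4.1 Lemma** (small couplings are rare).

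*Under Assumption 1.4 there is, for each $x$, a number $M_x\ge1$ such that*
$$\nu(|c_x|<t^{-M_x})\le t^{-2}$$
*for large $t$. If the assumption holds uniformly, $M_x$ and the threshold for $t$ can be taken the same for all $x\in B_o^{R/2}$.*

Let $n$ be as in Assumption 1.4. For large $t$, the $c_x^{(j)}$ with $j\le n+1$ are also the time derivatives of $c_x$ under $f_\Lambda$. On orbits starting in $\Omega$ they are bounded by $t^A$ for $0\le s\le1$, with $A$ depending only on $n$. Let $B$ be a large number, depending only on $n$ and the growth of $\Gamma$. For $0\le j<n$ and $0<b\le t^{-B}$, consider
$$E=\Omega\cap\{|c_x^{(j)}|\le b^3,\ |c_x^{(j+1)}|>b\}$$
Put $s_0=5b^2$ and $J=\lceil t^3\rceil$, so that $t^AJs_0\le b$. For $\omega\in E$ and $s_0\le s\le Js_0$, Taylor's formula gives
$$|c_x^{(j)}(f_\Lambda^s\omega)|\ge bs/2-b^3>b^3$$
The sets $f_\Lambda^{-is_0}E$, $0\le i<J$, are therefore disjoint. By Lemma 2.2(b),
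$$\nu(E)\le1/J+C|\Lambda|Js_0\le2t^{-3}$$

Now let $b_j=t^{-3^{n-j}B}$, so that $b_j=b_{j+1}^3$. On $\Omega$ we have $\max_{j\le n}|c_x^{(j)}|\ge(2t^2)^{-n}>t^{-B}$. If $\omega\in\Omega$ and $|c_x|\le b_0$, there is thus a first $j<n$ with $|c_x^{(j+1)}|>b_{j+1}$. Then $\omega$ lies in the set $E$ corresponding to this $j$ and $b=b_{j+1}$. Hence
$$\nu(|c_x|\le b_0)\le2nt^{-3}+e^{-t}\le t^{-2}$$
and we take $M_x=3^nB$. All constants depend on $x$ only through $n$. ∎

A *ray* is a sequence $x_0,x_1,\ldots$ with $x_{j+1}=x_j^+$. Since $x\mapsto x^+$ is injective, two rays are either disjoint or one contains the other. Every finite set is therefore contained in a *block*, by which we mean the union of the first $m$ points of finitely many disjoint rays, for some $m$.

Let $X$ be a block, and let $2\le N\le\sqrt t$. Denote by $Y$ the union of the first $mN$ points of the same rays. Then $|Y|=N|X|$ and $Y\subset B_o^{R/2}$. For $0<\kappa\le1/t$ put
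$$\Omega_\kappa=\Omega\cap\{|c_x|\ge\kappa\hbox{ for all }x\in Y\}$$

**4.2 Lemma** (reconstruction from $N$ observations).

*Let $C_0$ be a sufficiently large constant, $\tau=\kappa^{C_0N}$, and*
$$\Psi(\omega)=(\pi_Xf_\Lambda^\tau\omega,\,\pi_Xf_\Lambda^{2\tau}\omega,\ldots,\pi_Xf_\Lambda^{N\tau}\omega)\in[X]^N$$
*For all $\eta\in[L\setminus Y]$ and Borel $\phi\ge0$,*
$$\int_{[Y]}1_{\Omega_\kappa}(\xi,\eta)\,\phi(\Psi(\xi,\eta))\,d\xi\le\kappa^{-CN^3}\int_{[X]^N}\phi$$

Divide ${\bf T}^Y$ into at most $(C/\tau)^{|Y|}$ cubes of side $\le\tau$. Let $\omega,\omega'\in\Omega_\kappa$ agree outside $Y$, and have their angles on $Y$ in the same cube. Let $u(s)$ be the difference of the angles along the two orbits, lifted continuously so that $|u_x(0)|\le\tau$. It vanishes outside $\Lambda$.

For $0\le s\le N\tau$, all angles on both orbits stay within $CN\tau t^2$ of those of $\omega$, and this quantity is small. For $x\in\Lambda$ we have the exact equation
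$$\ddot u_x=-\sum_y{\cal H}_{xy}(s)u_y$$
where ${\cal H}$ is the Hessian of $U$ averaged over the segment joining the two orbits. In particular ${\cal H}_{xx^+}(s)=c_x+O(N\tau t^2)$, with $c_x$ evaluated at $\omega$.

Rescale by putting $v_x(\sigma)=\tau^{2h(x)}u_x(\tau\sigma)$. The coefficient ${\cal H}_{xy}$ is multiplied by $\tau^{2+2h(x)-2h(y)}$. By Assumption 1.3 this factor is $1$ for $y=x^+$, and at most $\tau^2$ for the other terms. Thus, with sup norms,
$$v_x''=-c_xv_{x^+}+O(N\tau t^2)\|v\|\qquad(x\in\Lambda,\ 0\le\sigma\le N)$$
Let $z=(v(0),v'(0))$, which is supported in $Y$. Let $\bar v$ solve $\bar v_x''=-c_x\bar v_{x^+}$ in $\Lambda$ with the same initial data, and vanish outside $\Lambda$. Gronwall's inequality gives, on $[0,N]$,
$$\|v-\bar v\|+\|v'-\bar v'\|\le e^{CN}\tau t^2\|z\|\tag{7}$$

On each ray of the block, $\bar v_{x_j}=0$ for $j\ge mN$. Hence $\Pi=\bar v_{x_0}$ is a polynomial of degree $<2mN$, and
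$$\Pi^{(2j)}=(-1)^jc_{x_0}\cdots c_{x_{j-1}}\bar v_{x_j}\qquad(0\le j<mN)\tag{8}$$
For such a polynomial, Hermite interpolation (Appendix A.2) gives
$$\max_{l<2mN}|\Pi^{(l)}(0)|\le N^{CN}\max_{1\le i\le N}\ \max_{l<2m}|\Pi^{(l)}(i)|\tag{9}$$
By (8) and its derivative, the left-hand side of (9) controls $z$ on the ray, up to a factor $\kappa^{-mN}$. The right-hand side involves only $\bar v_x(i),\bar v_x'(i)$ with $x\in X$. Since $N\le1/\kappa$, we obtain
$$\|z\|\le\kappa^{-C_1N}\max_{1\le i\le N,\ x\in X}\big(|\bar v_x(i)|+|\bar v_x'(i)|\big)$$
with $C_1$ independent of $C_0$. Take $C_0$ so large that $\kappa^{-C_1N}e^{CN}\tau t^2\le1/2$. By (7) we may then replace $\bar v$ by $v$ in the last inequality, losing a factor $2$. Since $|h|\le CN$ on $Y$, undoing the scaling yields
$$|\omega-\omega'|\le\tau^{-CN}|\Psi(\omega)-\Psi(\omega')|$$

On the part of $\Omega_\kappa$ corresponding to one cube, the map $\xi\mapsto\Psi(\xi,\eta)$ is therefore injective, and its inverse has Lipschitz constant $\le\tau^{-CN}$. Both $[Y]$ and $[X]^N$ have dimension $2N|X|$, so the inverse multiplies volumes by at most $\tau^{-CN^2}$. Summing over the cubes gives the lemma. ∎

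**4.3 Proposition** (multiplication of the entropy deficit).
$$\check S(\nu,Y)\le N\,S_\delta(\nu,X)+CN^3\log(1/\kappa)+CNt\,\nu(\Omega_\kappa^c)$$

Let $\rho$ be the density of $\pi_X\nu$ averaged over the cells of side $\delta$, and $g=\log(\rho+e^{-t})$. Since $\rho\le\delta^{-2|X|}$, we have $|g|\le Ct$. Also $\nu(g\circ\pi_X)\ge-S_\delta(\nu,X)$. By Lemma 2.2(b), if $C_0$ is large enough,
$$\nu(g\circ\pi_X\circ f_\Lambda^{i\tau})\ge-S_\delta(\nu,X)-Ct|\Lambda|N\tau\ge-S_\delta(\nu,X)-1\qquad(1\le i\le N)$$
Define
$$\Theta=\sum_{i=1}^Ng\circ\pi_X\circ f_\Lambda^{i\tau}\quad\hbox{on }\Omega_\kappa\quad,\qquad\Theta=\log r_Y\quad\hbox{on }\Omega_\kappa^c$$
Since $\nu(|\log r_Y|)\le CN\log t$, we get
$$-\nu(\Theta)\le N\,S_\delta(\nu,X)+CN\log t+CNt\,\nu(\Omega_\kappa^c)$$

On $\Omega_\kappa$, all momenta in $\Psi(\omega)$ have modulus $\le2t^2$. The integral of $e^g$ over the corresponding part of $[X]$ is at most $2$. Lemma 4.2 therefore gives
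$$\int_{[Y]}e^{\Theta(\xi,\eta)}\,d\xi\le2^N\kappa^{-CN^3}+1$$
for every $\eta$, and we conclude by (2). ∎

Combining this proposition with Lemma 2.4 and (5), we find, for any block $X$,
$$S^t(X)\ge-{D(t)\over N}-CN^2\log{1\over\kappa}-Ct\,\nu(\Omega_\kappa^c)\tag{10}$$
Assumption 1.4 has not been used in deriving (10).

**4.4 Theorem** (vanishing of the local contraction rate).

*Let Assumptions 1.3 and 1.4 hold, and let $X$ be any finite set.*

*(a) If $\Gamma$ is a chain, then $S^t(X)=o(t)$ for every $\Gamma$-state. If Assumption 1.4 holds uniformly, $|S^t(X)|\le Ct^{2/3}\log t$.*

*(b) If $\ell$ is thermal, then $e(X)=0$ along every sequence for which $e_\Theta<\infty$.*

*(c) If $\ell$ is thermal, the couplings in the thermostats have the form (6), and Assumption 1.4 holds uniformly, then $|S^t(X)|\le Ct^{8/9}\log t$.*

*In (a) and (c), $e(X)=0$ along every sequence $T\to\infty$.*

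The upper bounds on $S^t(X)$ are given by (3). If $X\subset X'$, subadditivity and (3) give $S^t(X)\ge S^t(X')-C\log t$. We may therefore assume that $X$ is a block.

Fix $N$, and take $\kappa=t^{-M}$ with $M=\max_{x\in Y}M_x$. Lemma 4.1 gives $\nu(\Omega_\kappa^c)\le|Y|t^{-2}+e^{-t}\le1/t$. Hence (10) becomes
$$S^t(X)\ge-{D(t)\over N}-CMN^2\log t\tag{11}$$
For a chain, Proposition 3.3 gives $\liminf S^t(X)/t\ge-C/N$. For a thermal state, Proposition 3.1 gives $e(X)\le e_\Theta/N$. Letting $N\to\infty$ proves the first part of (a), and (b).

In the uniform case $M$ does not depend on $N$, and (11) holds simultaneously for all $2\le N\le\sqrt t$. We take $N=\lceil t^{1/3}\rceil$ with Proposition 3.3, and $N=\lceil t^{4/9}\rceil$ with Proposition 3.4. ∎

**4.5 Remark** (partitions).

In [11] two rates $e({\cal A})$, $\check e({\cal A})$ are also attached to a finite partition ${\cal A}$ of $L$. Their difference is the sum of $e(X_j)$ over the finite pieces $X_j$. In the situations of Theorem 4.4 the two definitions therefore coincide.

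## 5 Examples.

**5.1 Lemma** (a criterion).

*Suppose that the potentials are trigonometric polynomials. Assumption 1.4 holds at $x$ if there is $k$ such that, for all $\omega$, the zeros of $s\mapsto c_x(f^s\omega)$ have order $\le k$.*

The function $\sum_{j\le k}(c_x^{(j)})^2$ is a polynomial in finitely many variables $p_y,\cos q_y,\sin q_y$. It is strictly positive on the closed algebraic set where these variables range. A continuous semialgebraic function on a closed semialgebraic set is bounded by a polynomial ([2], Proposition 2.6.2). We apply this to the reciprocal of our function. ∎

**5.2 Example** (the cosine chain with a weak link).

Let $L={\bf Z}$, $V_x=0$, and
$$W_{x,x+1}=-J_x\cos\theta_x\quad,\qquad\theta_x=q_{x+1}-q_x$$
with $J_x=1$ for $x\ne0$. Let $F$ be supported in $\{0,1\}$, and assume $|J_0|+|F_x|<1$ for $x=0,1$. We take $x^+=x+1$, $h(x)=x-1$ for $x\ge1$, and $x^+=x-1$, $h(x)=-x$ for $x\le0$. By symmetry it suffices to consider $x\ge1$, where $c_x=-\cos\theta_x$.

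If $\cos\theta_1=0$, then
$$|\ddot\theta_1|=|\sin\theta_2-2\sin\theta_1+J_0\sin\theta_0-F_1|\ge1-|J_0|-|F_1|>0$$
The zeros of $c_1$ thus have order $\le k_1=2$.

Let $x\ge2$, and suppose $\cos\theta_x=O(s^k)$ with $k\ge3$. Then $\ddot\theta_x=O(s^{k-2})$, and $\sin\theta_x=\epsilon+O(s^{2k})$ with $\epsilon=\pm1$. The equation $\ddot\theta_x=\sin\theta_{x+1}-2\sin\theta_x+\sin\theta_{x-1}$ gives
$$(1-\epsilon\sin\theta_{x+1})+(1-\epsilon\sin\theta_{x-1})=O(s^{k-2})$$
Both terms are nonnegative, so $\cos^2\theta_{x-1}=O(s^{k-2})$. By induction the zeros of $c_x$ have order $\le k_x=2k_{x-1}+2$.

Theorem 4.4(a) applies, and $e(X)=0$ for all finite $X$, whatever the temperatures of the two halves. The same holds for the half-line $\{1,2,\ldots\}$ driven at its end by a force $|F_1|<1$.

**5.3 Example** (a lattice in any dimension).

Let $\Gamma$ be ${\bf Z}^k$, or two half-spaces joined by finitely many bonds between their boundary layers. Take
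$$V_x=-\cos q_x\quad,\qquad W_{xy}=J\sin q_x\sin q_y\quad,\qquad J\ne0\quad,\qquad|F_x|\ne1$$
Then $c_x=J\cos q_x\cos q_{x^+}$. When $\cos q_y=0$ the couplings exert no force on $y$, and $\ddot q_y=F_y-\sin q_y\ne0$. The zeros of $c_x$ therefore have order $\le4$. Only finitely many local environments occur, so Assumption 1.4 holds uniformly. Since $W_{xy}$ has the form (6), Theorem 4.4(c) applies in Cases I and II, for all temperatures and all $J\ne0$.

**5.4 Remark** (degenerate models).

Assumption 1.4 fails for the homogeneous cosine model on ${\bf Z}^k$, because $c_x$ vanishes at the equilibrium $q_x=\pi x_1/2$. We can still use (10) with $\kappa=1/t$, together with Lemma 2.1. For any model satisfying Assumption 1.3, in the situations (a) and (b), this gives $e(X)=0$ provided $(f^t\ell)(|c_x|<2/t)\to0$ for each $x$. In the cosine model, $e(X)>0$ would thus require some bond to be asymptotically at its maximal torque, with a probability not tending to zero. We have not excluded this.

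## 6 Runaway under a constant force.

We now drop Assumptions 1.3 and 1.4.

**6.1 Theorem** (failure of the energy assumption in Case I).

*Let $\ell$ be thermal with one thermostat, and $F\ne0$. Suppose that the components of $F$ are commensurable (as when one rotator is driven), or that the potentials involving $X_0$ are trigonometric polynomials. Then, with positive $\ell$-probability,*
$$F\cdot p(t)\ge|F|^2t/2\qquad\hbox{for all }t\ge0$$
*In particular the mean kinetic energy of $X_0$ is at least ${\rm const.}\,t^2$.*

Let $X_1$ consist of $X_0$ and its neighbors. Let $U_0$, a function on ${\bf T}^{X_1}$, be the sum of the potentials involving $X_0$. In ${\bf R}^{X_1}$ put
$$n=F/|F|\quad,\qquad a=n\cdot p\quad,\qquad p'=p-an$$
Under either hypothesis, the nonzero values of $k\cdot n$ on the Fourier modes $k$ of $U_0$ are bounded away from $0$. There is thus a smooth $A$ with $\partial_nU_0=\partial_n^3A$.

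We work with $f_\Lambda^s$ for a finite $\Lambda\supset X_1$. Let $E$ be the total energy of $\Lambda$, including the bonds to the exterior, minus $a^2/2$. Then
$$\dot a=|F|-\partial_n^3A\quad,\qquad\dot E=a\,\partial_n^3A$$
Fix a small $\epsilon>0$ and a large $P$. The constants $C$ below do not depend on $\epsilon,P,\Lambda$. Suppose $a(0)\in[P,P+1]$, and put $w(s)=P+|F|s$. Let $\sigma$ be the first time when $|p'|\ge\epsilon w$ or $a\le w/2$.

Write $\partial'^{\,k}B=\nabla^kB(p',\ldots,p')$. We have $\dot q=an+p'$, and $\dot a,\dot p'$ are bounded. Hence, for $s<\sigma$,
$${d\over ds}\Big(a+{\partial_n^2A\over a}\Big)=|F|+O(\epsilon+w^{-2})$$
$${d\over ds}\Big(E-\partial_n^2A+{\partial'\partial_nA\over a}-{\partial'^{\,2}A\over a^2}\Big)=-{\partial'^{\,3}A\over a^2}+O(w^{-1})=O(\epsilon^3w+w^{-1})$$
The first relation gives $a\ge3w/4$ up to time $\sigma$, if $\epsilon$ is small and $P$ large. So if $\sigma$ is finite, $|p'(\sigma)|\ge\epsilon w(\sigma)$. In the second relation the terms added to $E$ are bounded. If $j\le\sigma<j+1$ with $j$ an integer, we thus have, with $w=w(j)$,
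$$|p'(j)|\ge\epsilon w-C\quad,\qquad|a(j)|\le Cw\quad,\qquad E(j)-E(0)\le C\epsilon^3w^2+C\log w\tag{12}$$

Let $\beta$ be the inverse temperature of the thermostat. Define $\ell'$ by changing the law of the momenta of $X_0$ in $\ell$: we take $a$ uniform on $[P,P+1]$, and the orthogonal components independent centered Gaussians of variance $1/\beta$. Then $\ell'\ll\ell$. The conditional density of $\ell'$ on $[\Lambda]$ is at most $CZ^{-1}e^{-\beta E}$, where $Z$ is the integral of $e^{-\beta E}$ over all variables of $[\Lambda]$ except $a$.

To estimate the probability of (12), change variables by $f_\Lambda^j$, which preserves volume. The last condition in (12) allows us to replace $e^{-\beta E(0)}$ by $e^{-\beta E(j)}$, at the cost of a factor $w^C\exp(C\epsilon^3w^2)$. The integral over $a$ gives $Cw$, and that over $p'$ is a Gaussian tail. For $P$ large, therefore,
$$\ell'(j\le\sigma<j+1)\le w^C\exp\big(C\epsilon^3w^2-\beta\epsilon^2w^2/4\big)\quad,\qquad w=P+|F|j$$
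Choose first $\epsilon$ small, then $P$ large, so that the sum over $j\ge0$ is at most $1/2$.

For every $\Lambda$, the event that $a(s)\ge w(s)/2$ for all $s\ge0$ now has $\ell'$-probability $\ge1/2$. By Lemma 2.1 and Fatou's lemma the same is true for the infinite system. Since $\ell'\ll\ell$, this event has positive $\ell$-probability. ∎

## A Appendices.

**A.1** (proof of Proposition 3.4).

We use a reference measure in which the kinetic energy grows only linearly at high speed. Let $v=t^{1/3}$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and support in $[-2,2]$. Define $\psi$ by $\psi(0)=\psi'(0)=0$, $\psi''(p)=\chi(p/v)$, and put
$$\gamma(p,\tilde p)={\psi'(p)-\psi'(\tilde p)\over p-\tilde p}=\int_0^1\psi''(p+\theta(\tilde p-p))\,d\theta$$
Then $|\psi'|\le2v$, $0\le\gamma\le1$, and $|\nabla\gamma|\le C/v$. Moreover $\gamma=1$ when $|p|,|\tilde p|\le v$. Take
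$$G=\sum_{x\in\Lambda}\tilde\beta_x\psi(p_x)+\sum_i\beta_i\Big[\sum_{x\in L_i\cap\Lambda}\gamma(p_x,0)V_x+\sum_{\{x,y\}}\big(\gamma(p_x,p_y)w_{xy}^-+\gamma(p_x,-p_y)w_{xy}^+\big)\Big]$$
The last sum is over the bonds of $L_i$ meeting $\Lambda$, and momenta outside $\Lambda$ are read as $0$.

Since $\psi'$ is odd, the contribution of such a bond to the time derivative of $\psi(p_x)+\psi(p_y)$ is
$$-\gamma(p_x,p_y)\,{dw_{xy}^-\over ds}-\gamma(p_x,-p_y)\,{dw_{xy}^+\over ds}$$
Likewise $V_x$ contributes $-\gamma(p_x,0)\,dV_x/ds$. These terms cancel in $\dot G$. There remain the derivatives of the factors $\gamma$, and finitely many terms involving $X_0$, each $O(v)$. If ${\cal N}$ is the number of $x\in\Lambda$ with $|p_x|>v$, we obtain
$$|\dot G|\le Cv+C{\cal N}/v\tag{13}$$

Let $G_0$ be $\tilde H$ with the potential terms involving $X_0$ removed, and $Z_0=\int e^{-G_0}$. Then $|G_0-\tilde H|\le C$, and
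$$G=G_0+\sum_{x\in\Lambda}\tilde\beta_x\big(\psi(p_x)-p_x^2/2\big)+O({\cal N})$$
Put $\alpha=v^2\inf_x\tilde\beta_x/4$. For $|p|\ge v$ we have $\psi(p)\ge v^2/2+v(|p|-v)$, so that $\int_{|p|>v}e^{-\tilde\beta_x\psi(p)}dp\le Ce^{-2\alpha}$. Integrating over the momenta one at a time gives
$$Z_0(1-Ce^{-\alpha})^{|\Lambda|}\le Z\le\int e^{-G+\alpha{\cal N}}\le Z_0(1+Ce^{-\alpha})^{|\Lambda|}$$
where the lower bound comes from the region ${\cal N}=0$. Since $|\Lambda|e^{-\alpha}\to0$, we have $\mu(e^{\alpha{\cal N}})\le C$ and $Z/\tilde Z\le C$. Also $G-\tilde H\le C+C{\cal N}$ and $\ell({\cal N})\le1$. Hence $D(0)\le C$.

The variational characterization of relative entropy gives
$$\alpha\,(f_\Lambda^s\ell)({\cal N})\le D(s)+\log\mu(e^{\alpha{\cal N}})\le D(s)+C$$
With (4) and (13) this yields $D'(s)\le Cv+C(D(s)+1)/v^3$. Since $v^3=t$, Gronwall's inequality gives $D(t)\le Cvt=Ct^{4/3}$. ∎

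**A.2** (proof of (9)).

Let $k=2mN$, and let $\sigma_1\le\ldots\le\sigma_k$ list the integers $1,\ldots,N$, each repeated $2m$ times. Let $M$ be the maximum on the right of (9). Consider a divided difference of $\Pi$ on consecutive nodes of this list. If the nodes coincide, it equals $\Pi^{(l)}(i)/l!$ with $l<2m$. Otherwise it is the difference of two divided differences of lower order, divided by an integer $\ge1$. By induction, those of order $j$ have modulus $\le2^jM$.

Newton's formula reads
$$\Pi(\sigma)=\sum_{j<k}\Pi[\sigma_1,\ldots,\sigma_{j+1}]\prod_{i\le j}(\sigma-\sigma_i)$$
It shows that the coefficients of $\Pi$ have modulus $\le k(2N+2)^kM$. Therefore $|\Pi^{(l)}(0)|\le k!\,k(2N+2)^kM\le N^{CN}M$. ∎
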